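# Sharp Regularity of Real Hypersurfaces with One-Sided Curvature Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghomi and Howard proved that convex real analytic hypersurfaces of $\mathbf R^n$, singular points included, are $C^1$. We determine the exact regularity of these hypersurfaces, and the exact curvature conditions which produce it. If a $C^{m,\alpha}$ function vanishes to order $m$ at a point, and the set where it changes sign is supported by balls of uniform radius, then that set either has a cusp there or is a $C^{1,\alpha/m}$ hypersurface. The exponent is sharp in every dimension. For real analytic hypersurfaces with principal curvatures in a convex cone $\Gamma$, the same alternative holds if and only if $\Gamma$ contains no vector $(-\epsilon,0,1,\dots,1)$ with $\epsilon>0$. Thus it holds for two-convex hypersurfaces, including mean convex surfaces in $\mathbf R^3$, but fails for mean convex hypersurfaces in $\mathbf R^4$. Finally, convex real algebraic hypersurfaces of degree $d$ are $C^{1,1/(d-1)}$, and the compact ones bound Hilbert geometries which are Gromov hyperbolic with a constant depending only on $d$.

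## 1. Introduction

The *sign-changing set* $S(F)$ of a continuous function $F$, defined on an open subset of $\mathbf R^n$, is the set of points which are limits both of $\{F>0\}$ and of $\{F<0\}$. Such sets provide a natural setting for studying singular real analytic hypersurfaces. As in [9], a *hypersurface* is a set locally homeomorphic to $\mathbf R^{n-1}$, where $n\ge2$. It is *real analytic* if it is locally the zero set of an analytic function. Its *multiplicity* at a point $p$ is the least order of vanishing at $p$ of such a function, and a function of least order is a *minimal equation*. Near $p$ the hypersurface is the sign-changing set of any minimal equation (Lemma 2.2).

A set $X$ has *positive support* if, for some $\rho>0$, each of its points lies on the boundary of an open ball of radius $\rho$ which misses $X$. Ghomi and Howard [9, Thm. 1.3] showed that a real analytic hypersurface with positive support is $C^1$, provided that its tangent cones are hypersurfaces. In particular, convex real analytic hypersurfaces are $C^1$. They also observed that no single Hölder exponent serves for all of them.

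Our first result gives the optimal exponent. It also shows that analyticity may be dropped, together with all assumptions on the topology of $X$ and its tangent cones. We call $p\in S(F)$ a *cusp* if one of the sets $\{F>0\}$, $\{F<0\}$ has Lebesgue density zero at $p$.

**Theorem 1.1.** *Let $F$ be a $C^{m,\alpha}$ function, $m\ge1$, $0<\alpha\le1$, which vanishes to order exactly $m$ at a point $p$ of $X:=S(F)\subset\mathbf R^n$. Suppose that $X$ has positive support. If $m$ is odd, then $X$ is a $C^{1,\alpha/m}$ hypersurface near $p$. If $m$ is even, then $p$ is a cusp. In particular, a convex real analytic hypersurface is $C^{1,1/m}$ near each point of multiplicity $m$.*

The exponent is optimal for all $n$, $\alpha$ and odd $m$ (Example 6.1), and cusps do occur (Example 6.2). By Łojasiewicz's inequality, every $C^1$ real analytic hypersurface is locally $C^{1,\gamma}$ for some $\gamma>0$. Without a curvature assumption, however, $\gamma$ may be arbitrarily small even for surfaces of multiplicity $3$ (Example 6.3).

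Theorem 1.1 may be compared with the results of Bronshtein [3] and Parusiński and Rainer [13] on roots of polynomials with smooth coefficients. If a monic polynomial of odd degree $m$ with $C^{m,1}$ coefficients has only one real root, then that root is in general only $C^{0,1/m}$. Theorem 1.1 shows that it gains a full derivative as soon as it is convex.

Next we ask how much convexity is needed. A *curvature cone* is a closed convex cone $\Gamma\subset\mathbf R^{n-1}$ which contains $[0,\infty)^{n-1}$ and is invariant under permutations of the coordinates. An open set is *$\Gamma$-convex* if every smooth hypersurface which touches its boundary from inside has its principal curvatures in $\Gamma$ at the contact point (see Section 4.1). This is the usual barrier, or viscosity, notion; cf. [4, 10]. A real analytic hypersurface is $\Gamma$-convex if near each point it has a minimal equation $F$ such that $\{F>0\}$ is $\Gamma$-convex. We say that $\Gamma$ is *narrow* if
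$$(-\epsilon,0,1,\dots,1)\notin\Gamma\qquad\text{for all }\epsilon>0 .$$

**Theorem 1.2.** *Let $n\geq3$, and let $\Gamma\subset\mathbf R^{n-1}$ be a curvature cone.*

*(i) If $\Gamma$ is narrow, then every $\Gamma$-convex real analytic hypersurface in $\mathbf R^n$ is $C^{1,1/m}$ near each point of odd multiplicity $m$, and has a cusp at each point of even multiplicity.*

*(ii) If $\Gamma$ is not narrow, then some open subset of a real algebraic hypersurface in $\mathbf R^n$ is a $\Gamma$-convex Lipschitz graph which is not $C^1$.*

Lipschitz graphs have odd multiplicity everywhere (Lemmas 2.1 and 2.2). So a curvature cone yields either the full regularity of the convex case, or not even $C^1$ regularity. For instance, let $\kappa_1\le\dots\le\kappa_{n-1}$ be the principal curvatures, and let $\sigma_i$ be their elementary symmetric functions. The condition $\kappa_1+\dots+\kappa_j\ge0$ is narrow exactly when $j\le2$. The condition $\sigma_1,\dots,\sigma_j\ge0$ is narrow exactly when $j\ge n-2$. In particular, mean convexity forces regularity in $\mathbf R^3$ and in no higher dimension.

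Our last result concerns global geometry. Recall that the *Hilbert metric* on the interior of a convex body is defined by the logarithm of the cross ratio along chords. It is *$\delta$-hyperbolic* if each side of every geodesic triangle lies within distance $\delta$ of the union of the other two.

**Theorem 1.3.** *Let $K\subset\mathbf R^n$ be a closed convex set with interior points.*

*(i) If $\partial K$ is the zero set of a polynomial of degree $d\ge2$, then it is $C^{1,1/(d-1)}$. If in addition $K$ lies between concentric balls of radii $1$ and $R$, then its unit normal $\nu$ satisfies $|\nu(p)-\nu(q)|\le C|p-q|^{1/(d-1)}$, where $C$ depends only on $d$ and $R$.*

*(ii) If $K$ is compact and $\partial K$ is real analytic, then the Hilbert metric of $K$ is $\delta$-hyperbolic for some $\delta$. If $\partial K$ is the zero set of a polynomial of degree $d$, then $\delta$ may be chosen to depend only on $d$.*

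Note that $C$ and $\delta$ are independent of $n$ in the algebraic case. For nonsingular analytic boundaries the first assertion of (ii) is due to Benoist [1], whose compactness scheme we follow.

The proofs of Theorems 1.1 and 1.2 reduce regularity to a Liouville theorem by rescaling, in the manner of Simon [17]. The rescaled hypersurfaces converge to sign-changing sets of polynomials of degree at most $m$. The Liouville theorem for these sets rests on the symmetry of tangent cones observed in [9]. For Theorem 1.2 we rescale along subanalytic curves. This forces every limit to be a cylinder or a cone, much as in Federer's dimension reduction [8]. The limit then has a vanishing principal curvature, and narrowness makes it convex.

For other criteria for the smoothness of analytic or definable sets obtained since [9], see Kurdyka, Le Gal and Nguyen [12], Rocha and Sampaio [14], and Sampaio [16]. See also [15] for the relation between tangent cones and the parity of the multiplicity.

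## 2. Preliminaries: Sign-Changing Sets and a Liouville Theorem

**2.1.** We set $k:=n-1$, and write points of $\mathbf R^n$ as $(x,y)\in\mathbf R^k\times\mathbf R$. The origin is $o$, $B(x,r)$ is a closed ball, and $\mathbf B:=B(o,1)$. A function *has one sign* on a set if it is nonnegative throughout the set or nonpositive throughout it.

If a $C^m$ function $F$ vanishes to order exactly $m$ at $p$, then its zero set has no interior points near $p$. Its *leading form*
$$H(z):=\lim_{s\to0^+}s^{-m}F(p+sz)$$
is a nonzero homogeneous polynomial of degree $m$. If $H\le0$ everywhere, then $H<0$ almost everywhere, and so $\{F>0\}$ has density zero at $p$. Thus $p\in S(F)$ is a cusp whenever $H$ has one sign on $\mathbf R^n$.

**Lemma 2.1.** *Let $F$ be a continuous function whose zero set has no interior points.*

*(a) $F$ has one sign on every connected open set which misses $S(F)$.*

*(b) If $(y-f(x))F(x,y)\ge0$ for a continuous function $f$, then $S(F)$ is the graph of $f$.*

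*(c) Suppose that $F$ is $C^m$ and vanishes to order exactly $m$ at $p\in S(F)$, and that near $p$ the set $S(F)$ is the graph of a Lipschitz function $f$. Then $(y-f(x))F(x,y)$ has one sign near $p$, and $m$ is odd.*

*Proof.* Near a point outside $S(F)$ exactly one of the inequalities $F\ge0$, $F\le0$ holds. This gives (a). Claim (b) holds since $F\neq0$ on a dense set.

In (c), $F$ has one sign on each side of the graph by (a), and these signs are opposite since $p\in S(F)$. So, up to a change of sign, $H\ge0$ on an open cone about the positive $y$-axis, and $H\le0$ on the opposite cone. If $m$ were even, $H$ would vanish on an open set. ∎

The next observation is a version of [9, Prop. 5.1].

**Lemma 2.2.** *If $F$ is a minimal equation at $p$ of a real analytic hypersurface $X$, then $X=S(F)$ near $p$.*

*Proof.* By minimality the germ of $F$ has no repeated factors. So, in suitable coordinates, it is a unit times a Weierstrass polynomial whose discriminant is not identically zero. Hence $\{F=0,\ \nabla F=0\}$ has dimension at most $n-2$ near $p$, and is nowhere dense in $X$. All other points of $X$ belong to $S(F)$, which is a closed subset of $X$. ∎

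**2.2.** Let $\mathcal P_m$ be the class of continuous functions $g\colon\mathbf R^k\to\mathbf R$, for any $k\geq1$, such that
$$(y-g(x))\,P(x,y)\ge0\quad\text{on }\mathbf R^k\times\mathbf R \tag{2.1}$$
for some nonzero polynomial $P$ of degree at most $m$. The graph of $g$ is then $S(P)$. So $g$ is semialgebraic and $P(x,g(x))=0$.

The restriction of $g$ to any line again belongs to $\mathcal P_m$. To see this, approximate the line by parallel lines over which $P$ does not vanish identically, normalize the restrictions of $P$, and pass to a limit.

**Lemma 2.3.** *Let $g\colon\mathbf R\to\mathbf R$ belong to $\mathcal P_m$.*

*(a) If $g(s)=O(|s|^{1+1/m})$ at infinity, then $g(s)/s$ has one and the same finite limit as $s\to\pm\infty$. In particular, if $g$ is also convex or concave, then it is affine.*

*(b) If $g$ is locally Hölder with every exponent less than $1$, then it is $C^1$.*

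*Proof.* (a) As $s\to+\infty$, either $g$ is eventually zero, or $g(s)\sim cs^\mu$ with $c\ne0$. In the second case the leading terms of $P(s,g(s))$ must cancel. So $i+\mu j=i'+\mu j'$ for two distinct monomials $s^iy^j$, $s^{i'}y^{j'}$ of $P$. Hence $\mu=a/b$ for integers $a\le m$ and $b\ge1$. If $\mu>1$, then $b<m$ and $\mu\ge1+1/b>1+1/m$, contrary to assumption.

The same holds as $s\to-\infty$. So the limits $a_\pm:=\lim_{s\to\pm\infty}g(s)/s$ are finite. Set $g_\infty(s):=a_\pm s$ for $\pm s\ge0$, and let $H$ be the homogeneous part of $P$ of highest degree. Rescaling (2.1) gives $(y-g_\infty(s))H(s,y)\ge0$. Thus the graph of $g_\infty$ is $S(H)$. This set is symmetric about $o$, because $H(-z)=\pm H(z)$. Therefore $a_+=a_-$.

(b) The Hölder condition and the Puiseux expansions show that $g$ has finite one-sided derivatives at each point. These agree by the argument just given, applied to the leading form of $P$ at the corresponding point of the graph. So $g$ is differentiable. Since $g'$ is semialgebraic, it has one-sided limits in $[-\infty,\infty]$, and so it is continuous by the mean value theorem. ∎

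## 3. Sign-Changing Sets with Positive Support: Proof of Theorem 1.1

We first study sign-changing sets which are already known to be Lipschitz graphs. Then we show that positive support puts us in that situation.

**3.1.** Fix $m$ and $\alpha$, and set $\beta:=1+\alpha/m\in(1,2]$. A function $f$ on $\mathbf B\subset\mathbf R^k$ is *$\Lambda$-admissible* if it is $\Lambda$-Lipschitz, and there is a $C^m$ function $F$ on $Q:=\{|x|<1,\ |y-f(x)|<1\}$ such that:

- (A1) $(y-f(x))F(x,y)\ge0$;
- (A2) the derivatives of $F$ of order $m$ are $\alpha$-Hölder with constant $\Lambda$;
- (A3) at each point of $Q$, some derivative of $F$ of order at most $m$ has absolute value at least $1$.

If $F$ is $C^{m,\alpha}$ in Lemma 2.1(c), then $f$ becomes admissible once we move $p$ to $o$, dilate, and multiply $F$ by a constant.

For $B(x,r)\subset\mathbf B$, let
$$E_f(x,r):=\min_{\ell\text{ affine}}\ \max_{B(x,r)}|f-\ell|\le\Lambda r .$$
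We call a minimizing $\ell$ a *best approximation*. If $\ell$ and $\ell'$ are best approximations on $B(x,r)$ and $B(x,2r)$, then
$$|\ell-\ell'|\le2E_f(x,2r)\ \text{ on }B(x,r),\qquad|\nabla\ell-\nabla\ell'|\le 2E_f(x,2r)/r. \tag{3.1}$$
Set $\omega(x):=1-|x|$ and $w_t(r):=r\max(r,t)^{\beta-1}$, and define
$$M_t(f):=\sup_{0<r\le\omega(x)}\frac{\omega(x)^\beta E_f(x,r)}{w_t(r)}. \tag{3.2}$$
This is finite for $t>0$, and increases to $M_0(f)$ as $t$ decreases to $0$. The following fact is a form of Campanato's criterion [5].

**Lemma 3.1.** *If $M_0(f)<\infty$, then $f$ is $C^{1,\beta-1}$ on $\frac12\mathbf B$. The Hölder constant of $\nabla f$ is bounded in terms of $M_0(f)$, $\Lambda$ and $\beta$.*

*Proof.* Let $|x|\le1/2$. By (3.1), the gradients of best approximations on $B(x,2^{-j})$ converge to a vector $\xi(x)$, with error at most $C2^{-j(\beta-1)}$. Hence
$$|f(x+v)-f(x)-\langle\xi(x),v\rangle|\le C|v|^\beta\quad\text{for }|v|\le1/2.$$
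So $\xi=\nabla f$. Comparing these expansions at nearby points $x,x'$ on the ball $B(x,|x-x'|)$ gives $|\xi(x)-\xi(x')|\le C|x-x'|^{\beta-1}$. ∎

The next lemma describes what happens when $M_0$ is not bounded.

**Lemma 3.2.** *Let $f_i$ be $\Lambda$-admissible, let $t_i>0$, and suppose that $M_i:=M_{t_i}(f_i)\to\infty$. Choose $(x_i,r_i)$ at which the quotient in (3.2) is at least $M_i/2$. Let $\ell_i$ be a best approximation of $f_i$ on $B(x_i,r_i)$, and set*
$$h_i:=E_{f_i}(x_i,r_i),\qquad g_i(u):=\frac{(f_i-\ell_i)(x_i+r_iu)}{h_i}.$$
*Then $r_i\to0$, $r_i^2/h_i\to0$, and a subsequence of $g_i$ converges locally uniformly on $\mathbf R^k$. Every such limit $g$ belongs to $\mathcal P_m$, is $O(|u|^\beta)$ at infinity, is $C^1$ on every line, and is neither convex nor concave.*

*Proof.* Since $w_t(r)\ge r^\beta$ and $h_i\le\Lambda r_i$, we have
$$\frac{h_i}{r_i^\beta}\ge\frac{M_i}2,\qquad\Lambda\Big(\frac{\omega(x_i)}{r_i}\Big)^{\beta-1}\ge\frac{M_i}2. \tag{3.3}$$
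So $r_i/\omega(x_i)$, $r_i$ and $r_i^2/h_i$ tend to zero, and the domains of $g_i$ exhaust $\mathbf R^k$.

Let $u$ and $R>0$ range over bounded sets. For large $i$ we have $\omega(x_i+r_iu)\ge\omega(x_i)/2\ge r_iR$. Also $w_t(rR)\le\max(R,R^\beta)\,w_t(r)$. So the choice of $(x_i,r_i)$ yields
$$E_{g_i}(u,R)\le8\max(R,R^\beta).$$
Further, $E_{g_i}(o,1)=1$, and $0$ is a best approximation of $g_i$ on $\mathbf B$.

Summing (3.1) over the balls $2^j\mathbf B$ now gives $|g_i|\le C(\beta)R^\beta$ on $R\mathbf B$, for each $R\ge1$ and large $i$. Summing (3.1) over the balls $B(u,2^{-j})$ shows that best approximations on these balls have gradients $O(1+j)$. So on each bounded set the functions $g_i$ eventually have modulus of continuity $Cs(1+|\log s|)$, and a subsequence converges. Any limit $g$ inherits these two bounds. It is not affine, since $E_g(o,1)=1$.

By Lemma 2.3, it remains only to show that $g\in\mathcal P_m$. Let $F_i$ be the function associated with $f_i$, and set
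$$\Phi_i(u,v):=\big(x_i+r_iu,\ \ell_i(x_i+r_iu)+h_iv\big),\qquad p_i:=\Phi_i(o).$$
We have $h_i\le\Lambda r_i$ and $|\nabla\ell_i|\le2\Lambda$. So there is a fixed ball $W$ with $B(p_i,h_i)\subset\Phi_i(W)$. Furthermore, $\Phi_i$ maps each bounded set into a ball $B(p_i,Cr_i)$, which lies in the domain of $F_i$ for large $i$.

Let $T_i$ be the Taylor polynomial of $F_i$ of degree $m$ at $p_i$. By (A3), and the equivalence of norms on polynomials of degree at most $m$,
$$N_i:=\max_W|T_i\circ\Phi_i|\ge\max_{B(p_i,h_i)}|T_i|\ge c\,h_i^m$$
for some $c>0$. On the other hand, (A2) and (3.3) show that on bounded sets
$$(F_i-T_i)\circ\Phi_i=O(r_i^{m+\alpha})=O(r_i^{\beta m})=o(h_i^m).$$
So a subsequence of $(F_i\circ\Phi_i)/N_i$ converges to a nonzero polynomial $P$ of degree at most $m$. By (A1), $(v-g(u))P(u,v)\ge0$. ∎

**3.2.** Consider the following condition on $f$: for each $x_0$ there are a vector $\xi$ and a choice of sign such that
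$$\pm\big(f(x)-f(x_0)-\langle\xi,x-x_0\rangle\big)\le\Lambda|x-x_0|^2\quad\text{for all }x. \tag{3.4}$$
The sign may depend on $x_0$.

**Proposition 3.3.** *If $f$ is $\Lambda$-admissible and satisfies (3.4), then $M_0(f)\le C(n,m,\alpha,\Lambda)$.*

*Proof.* Otherwise Lemma 3.2 applies to a sequence of such functions. The rescaled functions $g_i$ satisfy (3.4) with constant $\Lambda r_i^2/h_i\to0$. Their vectors $\xi$ at any given point remain bounded, since the $g_i$ are locally uniformly bounded. So at each point the limit $g$ has an affine function which supports it on all of $\mathbf R^k$, either from below or from above.

Both kinds of support occur, since $g$ is neither convex nor concave. But an affine function which lies below another on $\mathbf R^k$ is parallel to it. So all these supports have the same gradient $\xi$. Then $g-\langle\xi,\cdot\rangle$ attains its maximum or its minimum at every point, and is therefore constant by continuity. Thus $g$ is affine, which is a contradiction. ∎

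**Lemma 3.4.** *Let $F$, $X$ and $p$ be as in Theorem 1.1. If $m$ is even, then $p$ is a cusp. If $m$ is odd, then, after a rigid motion, $X$ coincides near $p$ with the graph of a Lipschitz function which satisfies (3.4) for some $\Lambda$.*

*Proof.* Let $p=o$. We may take the radius $\rho$ of the support balls so small that Lemma 2.1 applies to those near $o$. Let $\nu$ be the inward unit normal at $o$ of a support ball. Since $F$ has one sign on this ball, its leading form $H$ has one sign on the half-space $\langle\nu,z\rangle>0$. If $m$ is even, then $H$ has one sign everywhere, and $o$ is a cusp.

Suppose that $m$ is odd. Then $\langle\nu,z\rangle H(z)$ has one sign, so $S(H)=\nu^\perp$. Thus $\nu$ is unique up to sign. Limits of support balls are support balls, so the normals of support balls at points near $o$ are close to $\pm\nu$.

Choose coordinates so that $e_n$ is close to $\nu$ and $H(e_n)\neq0$. We may assume that $H(e_n)>0$. Choose a small $b>0$, and then a small closed ball $D\subset\mathbf R^k$ centered at $o$, so that $\pm F>0$ on $D\times\{\pm b\}$. Let $V:=D\times[-b,b]$. When $V$ is small enough, the support ball at any $(x_0,y_0)\in X\cap V$ contains one of the two sets
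$$\big\{(x,y)\in V:\ \pm(y-y_0-\langle\xi,x-x_0\rangle)>\Lambda|x-x_0|^2\big\}, \tag{3.5}$$
where $|\xi|\le1$ and $\Lambda:=3/\rho$.

In particular, each point of $X\cap V$ is the highest or the lowest point of $X$ on its vertical segment in $V$. So each vertical segment meets $X$ at most twice. It meets $X$ at least once by Lemma 2.1(a).

Suppose that a vertical segment over the interior of $D$ meets $X$ at two points, with $q_2$ above $q_1$. Let $z$ lie between them. Then $F$ has one sign near $z$. If $F\ge0$ there, then $F>0$ on a dense subset of a neighborhood of $z$. Also $F<0$ on open sets arbitrarily close to $q_2$. So along some nearby vertical segment $F$ takes the signs $+,-,+,-$, from top to bottom. That segment meets $X$ three times, which is impossible. If $F\le0$ near $z$, we argue in the same way with $q_1$.

So, after shrinking $D$, the compact set $X\cap V$ is the graph of a continuous function $f$. This function satisfies (3.4), since $X$ misses the set (3.5).

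Finally, let $L:=1+\Lambda\operatorname{diam}D$. Let $D^\pm$ be the set of $x_0\in D$ such that $\pm(f(x)-f(x_0))\le L|x-x_0|$ for all $x\in D$. These two closed sets cover $D$, and $f$ is $L$-Lipschitz on each. Every segment from $D^+$ to $D^-$ contains a point of both. So $f$ is $L$-Lipschitz on $D$. ∎

*Proof of Theorem 1.1.* By Lemma 3.4 we may assume that $m$ is odd. After a dilation, $X$ is then locally the graph of an admissible function which satisfies (3.4). Proposition 3.3 and Lemma 3.1 show that this function is $C^{1,\alpha/m}$.

Convex hypersurfaces have positive support and are locally Lipschitz graphs. So the last claim of the theorem follows from Lemmas 2.2 and 2.1(c). ∎

## 4. Real Analytic Hypersurfaces with Curvatures in a Cone: Proof of Theorem 1.2

**4.1.** Let $\Omega$ be an open subset of an open set $U\subset\mathbf R^n$, and let $A:=U\smallsetminus\Omega$. A *test function* at $z\in A$ is a smooth function $\phi$, defined near $z$, such that $\nabla\phi(z)\ne0$ and $\phi|_A$ has a local maximum at $z$. Thus $\{\phi>\phi(z)\}$ lies in $\Omega$ near $z$. The set $\Omega$ is *$\Gamma$-convex* in $U$ if, for every test function, the eigenvalues of $-D^2\phi(z)$ on $\nabla\phi(z)^\perp$ form a vector in $\Gamma$. Up to a positive factor, these eigenvalues are the principal curvatures of the level set of $\phi$.

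Until Section 4.4 we assume that $\Gamma$ is narrow. Since the entries of a vector in $\Gamma$ may be increased without leaving $\Gamma$, it follows that
$$\text{no vector in }\Gamma\text{ has both a zero entry and a negative entry.} \tag{4.1}$$

By *definable* we mean globally subanalytic. We use the following standard facts [6, 7]. Sets described by first order formulas in terms of definable sets are definable. Definable choice and curve selection hold. A definable function of one variable $t$ is given by a convergent Puiseux series for small $t>0$. In particular, if it is positive, then it is asymptotic to $ct^a$ with $a$ rational.

An *elementary group* is either the group of all translations parallel to a given line, or the group of all homotheties of positive ratio with a given center. The next lemma will show that limits of definable rescalings are invariant under such a group.

**Lemma 4.1.** *Let $z(t)\in\mathbf R^N$ and $r(t)>0$ be definable, with $z(t)$ bounded and $r(t)\sim ct^a$ as $t\to0^+$, where $a>0$. Set $Z_t(u):=z(t)+r(t)u$. Then there is an elementary group $G$ with the following property. For each $\sigma\in G$ there is a function $t'=t'(t)$ such that*
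$$Z_t^{-1}\circ Z_{t'}\to\sigma\qquad\text{and}\qquad t'/t\to\lambda^{1/a}.$$
*Here $\lambda$ is the ratio of $\sigma$, which is $1$ for translations.*

*Proof.* Let $z_0:=\lim z(t)$, and note that
$$Z_t^{-1}\circ Z_{t'}(u)=\frac{z(t')-z(t)}{r(t)}+\frac{r(t')}{r(t)}\,u .$$
If $(z_0-z(t))/r(t)$ has a finite limit $u_0$, take $t':=\lambda^{1/a}t$. Then these maps converge to $u\mapsto u_0+\lambda(u-u_0)$.

Otherwise $z(t)-z_0=t^b(e+o(1))$, where $e\ne0$ and $0<b<a$. Then $dz/dt=bt^{b-1}(e+o(1))$. For $s\in\mathbf R$, take $t':=t+s\,r(t)/(bt^{b-1})$. Then $t'/t\to1$, and the maps converge to $u\mapsto u+se$. ∎

The first step in the next proof is a classical way of detecting nonconvexity by a quadratic test function; cf. [11, Sec. 2.1].

**Lemma 4.2.** *Let $\Omega$ be $\Gamma$-convex in $\mathbf R^n$ and invariant under an elementary group $G$. Then every component of $\Omega$ is convex.*

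*Proof.* Let $A:=\mathbf R^n\smallsetminus\Omega$. If $G$ consists of homotheties, let $o$ be their center. Call an affine subspace *transversal* if it contains no line parallel to the translations, or does not contain $o$, respectively.

First we claim that if $a,b,c$ lie in a transversal hyperplane $\Pi$, and $[a,c]\cup[c,b]\subset\Omega$, then $[a,b]\subset\Omega$.

Suppose not. Move a segment parallel to $[a,b]$, with ends on $[a,c]$ and $[c,b]$, away from $c$ until it first meets $A$. Choose affine coordinates $(s,\tau,w)\in\mathbf R\times\mathbf R\times\mathbf R^{n-3}$ on $\Pi$ in which this segment is $\{|s|\le1,\ \tau=0,\ w=0\}$ and $c=(0,1,0)$. For small $\epsilon>0$, the set $A$ misses both
$$\{|s|\le1,\ 0<\tau\le\epsilon,\ w=0\}\quad\text{and}\quad\{|s|=1,\ |\tau|\le\epsilon,\ |w|\le\epsilon\}.$$
Consider the function
$$\psi:=\tau+\epsilon s^2/2-M|w|^2$$
on the part of $A$ in the box $\{|s|\le1,\ |\tau|\le\epsilon,\ |w|\le\epsilon\}$. Its maximum is nonnegative. For large $M$ it is negative at all points of $A$ on the boundary of the box. So the maximum is attained at a point $z$ inside the box.

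Extend $\psi$ to a function $\phi$, defined near $z$, which is constant on the orbits of $G$. Then $\phi$ is a test function at $z$. Its level set is a cylinder or a cone, and so has a zero principal curvature. It also has a negative one, because $v:=(1,-\epsilon s(z),0)$ is tangent to it and $D^2\phi(v,v)=\epsilon>0$. This contradicts (4.1), and proves the claim.

Now let $a\ne b$ lie in one component of $\Omega$, and suppose that they span a transversal line. Join them by a polygonal path in $\Omega$ with vertices $a,c_1,\dots,c_j=b$. Since $n\ge3$, we may perturb the inner vertices so that each triple $a,c_i,c_{i+1}$ lies in a transversal hyperplane. The claim then gives $[a,c_i]\subset\Omega$ by induction. So $[a,b]\subset\Omega$.

If the line is not transversal, then either $[a,b]$ lies in one orbit, and hence in $\Omega$, or $G$ consists of homotheties and $o\in[a,b]$. Consider the latter case. If $o\in\Omega$, then $\Omega=\mathbf R^n$ and we are done. If $o\in A$, then for each small $z$ off the line we have $z\in[a+z,b+z]\subset\Omega$. It follows that $A=\{o\}$. Then every function with nonzero gradient is a test function at $o$, which contradicts (4.1). ∎

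**4.2.** Next we pass from topological hypersurfaces to Lipschitz graphs.

**Proposition 4.3.** *Let $F$ be a minimal equation at $o$ of a real analytic hypersurface $X$, and suppose that $\{F>0\}$ is $\Gamma$-convex near $o$. If the leading form $H$ of $F$ is positive somewhere, then $X$ is a Lipschitz graph near $o$, and $\{F>0\}$ is the region above it.*

*Proof.* Let $A$ be the intersection of $\{F\le0\}$ with a small closed ball centered at $o$. Choose coordinates so that $H(e_n)>0$, and let $K_\lambda:=\{y\ge\lambda|x|\}$. Choose $L$ large and $b>0$ small so that $F>0$ on $K_L\cap\{0<y\le b\}$. Set
$$K_\lambda(q):=(q+K_\lambda)\cap\{y\le b\}.$$
Points of $K_{2L}(q)\smallsetminus K_L$ have norm at most $C|q|$. Hence
$$A\cap K_{2L}(q)\subset B(o,C|q|). \tag{4.2}$$
Say that $q$ is *free* if $A$ misses the interior of $K_{4L}(q)$. We claim that this cone can then be widened:
$$A\cap K_{3L}(q)\subset\{q\}\quad\text{for all free }q\text{ near }o. \tag{4.3}$$

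Suppose not. By curve selection there is a definable curve $q(t)\to o$ of free points at which (4.3) fails. For $\lambda\in[2L,3L]$, let
$$r_\lambda(t):=\max\big\{|z-q(t)|:\ z\in A\cap K_\lambda(q(t))\big\}.$$
Each $r_\lambda$ is positive and definable, and tends to zero by (4.2). There are uncountably many $\lambda$ but only countably many Puiseux exponents. So there are $\lambda<\lambda'$ such that $r_\lambda/r_{\lambda'}$ is bounded by a constant $C'$ for small $t$. Set
$$A_t:=(A-q(t))/r_{\lambda'}(t).$$

Each $A_t$ contains a unit vector of $K_{\lambda'}$. The functions $\operatorname{dist}(\cdot,A_t)$ are $1$-Lipschitz, and at each point they are bounded and definable in $t$. So they converge locally uniformly to the distance function of a closed set $A_0$. By Lemma 4.1, $A_0$ is invariant under an elementary group, since $A_t=Z_t^{-1}\circ Z_{t'}(A_{t'})$.

The set $\Omega_0:=\mathbf R^n\smallsetminus A_0$ is $\Gamma$-convex. Indeed, if $\phi$ is a test function for $A_0$ at $z$, then $\phi-|\cdot-z|^4$ is a test function for $A_t$ at points $z_t\to z$, and $\Gamma$ is closed. So the components of $\Omega_0$ are convex by Lemma 4.2.

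Now $\Omega_0$ contains both $\operatorname{int}K_{4L}$ and $(\operatorname{int}K_\lambda)\smallsetminus C'\mathbf B$. These sets are connected and overlap, and the convex hull of their union is $\operatorname{int}K_\lambda$. So $\operatorname{int}K_\lambda\subset\Omega_0$. But $A_0$ contains a unit vector of $K_{\lambda'}$, which lies in $\operatorname{int}K_\lambda$. This contradiction proves (4.3).

The set of free points is closed. If it contains $q$, then it contains $q+K_{4L}$. Further, $o$ is free and belongs to $A$. So
$$f(x):=\min\{y:(x,y)\text{ is free}\}$$
defines a $4L$-Lipschitz function near $o$, with $f(o)=0$.

Let $q:=(x,f(x))$ be close to $o$. Since $q$ is free, $F(q)\ge0$. If $F(q)>0$, then the compact set $K_{3L}(q)$ misses $A$ by (4.3). Points slightly below $q$ would then be free, which is impossible. So $F(q)=0$. Thus the graph of $f$ lies in $X$, and it is a neighborhood of $o$ in $X$ by invariance of domain.

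Finally, $F>0$ above the graph. So $F<0$ below it, by Lemmas 2.2 and 2.1(c). ∎

**4.3.** We can now combine the two kinds of rescaling.

*Proof of Theorem 1.2(i).* Let $F$ be a minimal equation at $o$, of order $m$, such that $\{F>0\}$ is $\Gamma$-convex. If $m$ is even, then $X$ is not a Lipschitz graph near $o$, by Lemmas 2.2 and 2.1(c). So $H\le0$ by Proposition 4.3, and $o$ is a cusp.

The case $m=1$ is trivial. So let $m\geq3$ be odd, and set $\beta:=1+1/m<2$. By Proposition 4.3, after a dilation, $\{F>0\}$ is locally the region above the graph of a definable function $f$ which is $\Lambda$-admissible with $\alpha=1$. By Lemma 3.1 it suffices to show that $M_0(f)<\infty$.

Suppose that $M_t(f)\to\infty$ as $t\to0$. Make the choices in Lemma 3.2 definably in $t$. This yields $x(t)$, $r(t)$, $\ell_t$, $h(t)$ and $g_t$. Lemma 3.2 applies along every sequence $t_i\to0$. Also $g_t(u)$ is definable in $t$ for each $u$, and so has at most one limit point. Hence $g_t$ converges locally uniformly to a function $g$ with the properties listed in that lemma.

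Since $g$ is semialgebraic, it is $C^2$ outside a closed semialgebraic set $\Sigma$ of measure zero. We will show that $g$ is convex, which contradicts Lemma 3.2.

*Part I: if $u\notin\Sigma$, then $D^2g(u)$ does not have both a zero and a negative eigenvalue.*

Let $\psi$ be the quadratic Taylor polynomial of $g$ at $u$, plus $\eta|\cdot-u|^2$, where $\eta>0$. For small $t$ the function $g_t-\psi$ has a local maximum near $u$. So the graph of $f$ is touched from above by the graph of a quadratic polynomial $\tilde\psi$, whose Hessian is a positive multiple of $D^2g(u)+2\eta I$.

At the contact point $y-\tilde\psi(x)$ is a test function, and $\xi:=\nabla\tilde\psi$ satisfies $|\xi|\le\Lambda$. Hence the eigenvalues of $D^2g(u)+2\eta I$, relative to the inner product $I+\xi\otimes\xi$, lie in $\Gamma$. Letting $\eta\to0$ along a subsequence, we find that the eigenvalues of $D^2g(u)$ relative to some inner product lie in $\Gamma$. Their signs do not depend on the inner product, so (4.1) applies.

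*Part II: $D^2g$ is singular outside $\Sigma$.*

Apply Lemma 4.1 to $Z_t(u):=x(t)+r(t)u$. The function
$$h(t)\,g_t\circ Z_t^{-1}\circ Z_{t'}-h(t')\,g_{t'}$$
is affine. Let $h(t)\sim c't^{a\mu}$, where $a$ is the exponent of $r$. Dividing by $h(t)$ and letting $t\to0$, we find that
$$g\circ\sigma-\lambda^\mu g\quad\text{is affine for every }\sigma\in G, \tag{4.4}$$
where $\lambda$ is the ratio of $\sigma$.

Suppose first that $G$ consists of translations parallel to a vector $e$. Then
$$g(u+se)-g(u)=\langle w(s),u\rangle+g(se)-g(o).$$
Here $w(s)$ is continuous and additive in $s$, so $w(s)=sw_1$ for a fixed vector $w_1$. Setting $u=sw_1$ gives $s^2|w_1|^2=O(s^\beta)$ as $s\to\infty$. Hence $w_1=0$. So $g(u+se)-g(u)$ does not depend on $u$, and $(D^2g)e=0$ outside $\Sigma$.

Suppose next that $G$ consists of homotheties centered at $u_0$. For a unit vector $e$, let $\varphi(s):=g(u_0+se)$. This function is $C^1$. By (4.4), $\chi:=\varphi'-\varphi'(0)$ satisfies
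$$\chi(\lambda s)=\lambda^{\mu-1}\chi(s)\quad\text{for all }\lambda>0.$$
If $\mu\le1$, then $\chi=0$ by continuity at $0$. If $\mu>1$, then $\varphi(s)=\varphi(0)+\varphi'(0)s+c_\pm|s|^\mu$ for $\pm s\ge0$, and $c_\pm=0$ by Lemma 2.3(a). So in either case $g$ is affine on every line through $u_0$. Euler's identity now gives $D^2g(u)(u-u_0)=0$ outside $\Sigma$. So $D^2g(u)$ is singular for $u\neq u_0$, and by continuity also at $u_0$ if $u_0\notin\Sigma$.

*Conclusion.* Parts I and II show that $D^2g\ge0$ outside $\Sigma$. Almost every line in any given direction meets $\Sigma$ in a finite set. On such a line $g$ is $C^1$, and its second derivative is nonnegative outside a finite set. So $g$ is convex on that line. By continuity $g$ is convex on every line, which is the desired contradiction. ∎

**Note 4.4.** For real analytic hypersurfaces, Theorems 1.1 and 1.2(i) also give the optimal integrability of the curvature. Let $f$ be definable and $C^{1,1/m}$ on a closed ball, with $m\ge3$. On each line parallel to $e_j$, the set where $\pm\partial_j\partial_if>s$ is a union of a uniformly bounded number of points and intervals. The length $l$ of each interval satisfies $sl\le Cl^{1/m}$. By Fubini's theorem, $D^2f$ therefore lies in weak $L^{m/(m-1)}$. Continuous definable functions are absolutely continuous on segments, so $f\in W^{2,p}$ for all $p<m/(m-1)$. The function $|x_1|^{1+1/m}$ shows that this range is sharp.

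**4.4.** It remains to show that narrowness is necessary.

*Proof of Theorem 1.2(ii).* Suppose that $(-\epsilon,0,1,\dots,1)\in\Gamma$. By symmetry and convexity,
$$(-\epsilon/2,-\epsilon/2,1,\dots,1)\in\Gamma. \tag{4.5}$$
Let $q\ge3$ be odd, with $7/(q-1)\le\epsilon/2$. In coordinates $(x,t,y)\in\mathbf R^{n-2}\times\mathbf R\times\mathbf R$, consider the hypersurface
$$y^q=(|x|^2+t^4)^{(q-1)/2}\,(|x|^2+t^2).$$
It is the graph of $f:=a^\gamma b^\theta$, where
$$a:=(|x|^2+t^4)^{1/2},\qquad b:=(|x|^2+t^2)^{1/2},\qquad\gamma:=1-1/q,\qquad\theta:=2/q .$$
The function $f$ is analytic away from $o$. Let $X$ be the part of the graph over the ball $b<1/2$. On this ball $a$ and $b$ are convex and $1$-Lipschitz, $a\le b$, and $b^2\le2a$.

Set $v:=\nabla a/a$ and $w:=\nabla b/b$, so that $|v|,|w|\le1/a$. We have
$$\nabla f=f(\gamma v+\theta w),\qquad f/a=(b^2/a)^{1/q}\le2.$$
So $f$ is Lipschitz. Further, $\partial f/\partial x_1$ vanishes on the $t$-axis, while along the curve $x=t^2e_1$ it tends to $\gamma\,2^{-(q+1)/(2q)}\neq0$. So $X$ is not $C^1$.

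Next we compute
$$\frac{D^2f}f=\gamma\frac{D^2a}a+\theta\frac{D^2b}b-\gamma(1-\gamma)\,v\otimes v-\theta(1-\theta)\,w\otimes w+\gamma\theta\,(v\otimes w+w\otimes v).$$
Hence $D^2f\ge-(7/q)(f/a^2)I$. Now consider the vectors $(\xi,0)$ with $\xi\perp x$. They form a subspace of dimension at least $n-3$, which is orthogonal to $v$, $w$ and $\nabla f$. On this subspace $D^2a=I/a$, and so $D^2f\ge\gamma(f/a^2)I$ there.

The principal curvatures of $X$ are the eigenvalues of $(1+|\nabla f|^2)^{-1/2}D^2f$ relative to $I+\nabla f\otimes\nabla f$. So the min-max principle gives
$$\kappa_1,\kappa_2\ge-\frac{7c}{q-1},\qquad\kappa_3,\dots,\kappa_{n-1}\ge c,\qquad\text{where}\quad c:=\frac{\gamma f}{a^2\sqrt{1+|\nabla f|^2}}.$$
By (4.5), the principal curvatures lie in $\Gamma$ at every point other than $o$. The same then holds for any hypersurface which touches $X$ from above at such a point. No smooth hypersurface touches $X$ from above at $o$, since $f\ge0$ and $f(x,0)=|x|^{1+1/q}$. So $X$ is $\Gamma$-convex. ∎

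## 5. Convex Bodies with Algebraic or Analytic Boundary: Proof of Theorem 1.3

**5.1.** The constants in Theorem 1.3 are independent of $n$ because they may be read off from plane sections. Let $\mathcal K_d$ be the class of convex bodies $K\subset\mathbf R^2$ for which some nonzero polynomial $P$, of degree at most $d$, is nonnegative on $K$ and nonpositive outside $K$.

Suppose that the boundary of a convex body in $\mathbf R^n$ is the zero set of a polynomial of degree $d$. After repeated factors are removed, the polynomial has nonzero gradient at some boundary point. So it has opposite signs inside and outside the body. Hence every plane section through an interior point belongs to $\mathcal K_d$.

**Lemma 5.1.** *The class $\mathcal K_d$ contains all Hausdorff limits of its members which have interior points, and all bounded projective images of its members. Every $K\in\mathcal K_d$ is strictly convex, and any associated polynomial $P$ vanishes to order at most $d-1$ at each point of $\partial K$.*

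*Proof.* For limits, normalize the polynomials and pass to a convergent subsequence.

Since $P\le0$ outside a compact set, its degree $e$ is even. If $\psi$ is a projective map with affine denominator $l$, then $l^e\cdot(P\circ\psi)$ is a polynomial of degree at most $e$ with the same sign as $P\circ\psi$. This gives projective invariance. The order of $P$ at a point of $\partial K=S(P)$ is odd by Lemma 2.1(c). So it is at most $e-1$.

Finally, suppose that $\partial K$ contains a segment of the line $y=0$. Write $P=y^j\tilde P$, where $\tilde P(x,0)\not\equiv0$. Since $P$ changes sign along the segment, $j$ is odd. Then $P$ changes sign at points of that line far from $K$, which is impossible. ∎

*Proof of Theorem 1.3(i).* The multiplicity $m$ of $\partial K$ at a point $p$ is at most $d$, and $\partial K$ is $C^{1,1/m}$ near $p$ by Theorem 1.1. If $m=d$, then the polynomial is homogeneous about $p$. So $\partial K$ is a $C^1$ cone, that is, a hyperplane, and $m=1$. This contradicts $d\geq2$. Thus $m\le d-1$, which proves the first claim.

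Now let $\mathbf B\subset K\subset R\mathbf B$. Let $N$ be the gauge function of $K$, and set $\beta:=d/(d-1)$. We claim that
$$N(p+v)+N(p-v)-2\le C(d,R)\,|v|^\beta\qquad\text{for }p\in\partial K,\ v\in\mathbf R^n. \tag{5.1}$$
This inequality involves only one plane through $o$. So we may assume that $K\in\mathcal K_d$, and that $p$ lies on the negative $y$-axis.

Normalize $P$ so that its coefficient vector has unit length. By Lemma 5.1, the triples $(K,P,p)$ which arise in this way form a compact set, and $P$ always has order at most $d-1$ at $p$. So there is $c=c(d,R)>0$ such that at each point of $B(p,c)$ some derivative of $P$ of order at most $d-1$ has absolute value at least $c$.

Near $p$, the curve $\partial K$ is the graph of a convex function whose Lipschitz constant is bounded in terms of $R$. After a dilation depending only on $d$ and $R$, this function is $\Lambda(d,R)$-admissible, with $m=d-1$ and $\alpha=1$. By Proposition 3.3 and Lemma 3.1, the unit normal $\nu$ of the curve is Hölder with exponent $\beta-1$ and constant $C(d,R)$.

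The gradient of $N$ is homogeneous of degree zero, and equals $\nu(p)/\langle\nu(p),p\rangle$ at $p\in\partial K$. So (5.1) follows for $|v|\le1/2$. For larger $v$ it follows since $N$ is $1$-Lipschitz.

Returning to $\mathbf R^n$, convexity and (5.1) give
$$0\le N(p+v)-1-\langle\nabla N(p),v\rangle\le C|v|^\beta.$$
So for $p,q\in\partial K$ and $|w|=|p-q|$,
$$\langle\nabla N(q),w\rangle\le N(q+w)-N(q)\le\langle\nabla N(p),w\rangle+C(2|w|)^\beta .$$
Hence $|\nabla N(p)-\nabla N(q)|\le4C|p-q|^{\beta-1}$. Since $\nu=\nabla N/|\nabla N|$ and $|\nabla N|\ge1/R$, the proof is complete. ∎

**5.2.** For the second part we use Benzécri's compactness theorem [2] in the following form. There is a constant $C$ such that every planar convex body with a marked interior point is projectively equivalent to a body $K'$, marked at $o$, with $\mathbf B\subset K'\subset C\mathbf B$.

*Proof of Theorem 1.3(ii).* A compact real analytic set contains no segment, since it would then contain a whole line. So $K$ is strictly convex, and its Hilbert geodesics are straight. Every geodesic triangle therefore lies in a plane section, whose Hilbert metric is the restriction of that of $K$.

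Suppose that the theorem fails. Then there are plane sections $K_i$, and triangles in $K_i$, such that a point $z_i$ on one side of the triangle has distance at least $i$ from the other two sides. In the analytic case these are sections of a single body $K$. In the algebraic case the body and the dimension may vary, but $K_i\in\mathcal K_d$.

Choose projective maps $\psi_i$ and bodies $\mathbf B\subset K_i'\subset C\mathbf B$ with $\psi_i(K_i')=K_i$ and $\psi_i(o)=z_i$. After passing to a subsequence, $K_i'\to K'$, and the vertices of the corresponding triangles converge to points $a,b,c$ with $o\in[a,b]$. The segments $[a,c]$ and $[c,b]$ lie in $\partial K'$, because points which converge to the interior of $K'$ stay at bounded distance from $o$. These segments cannot both be single points, for then $o=a\in\partial K'$. So $K'$ is not strictly convex.

In the algebraic case this contradicts Lemma 5.1. In the analytic case we may assume that $z_i\to z\in K$. If $z$ is an interior point, then we may take the $\psi_i$ to be similarities of a fixed ratio. Then $K'$ is similar to a section of $K$ through $z$, and so is strictly convex, a contradiction. Thus $z\in\partial K$.

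Write
$$\psi_i(u)=z_i+\frac{L_iu}{1+\langle\xi_i,u\rangle},$$
where $L_i\colon\mathbf R^2\to\mathbf R^n$ is linear and injective. The denominator is positive on $\mathbf B$. So $|\xi_i|\le1$, and we may assume that $\xi_i\to\xi$. By convexity $z_i+\frac13L_i(\mathbf B)\subset K$. Since $z$ is an extreme point of $K$, it follows that $r_i:=\|L_i\|\to0$.

Let $F$ be a minimal equation of $\partial K$ at $z$, positive inside $K$ and negative outside. It does not vanish identically on any line through $z$. By compactness of the unit sphere, there are an even integer $e$ and a constant $c_0>0$ such that
$$\max_{j\le e}|\partial_v^jF(z_i)|\ge c_0$$
for all unit vectors $v$ and all large $i$.

Let $T_i$ be the Taylor polynomial of $F$ of degree $e$ at $z_i$. Then
$$P_i(u):=(1+\langle\xi_i,u\rangle)^e\,T_i(\psi_i(u))$$
is a polynomial of degree at most $e$. The set $\psi_i(\frac12\mathbf B)$ contains a segment of length $r_i/3$ which starts at $z_i$. Therefore
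$$N_i:=\max_{\frac12\mathbf B}|P_i|\ge c_1r_i^e$$
for some $c_1>0$. On the other hand, for each $u$ with $1+\langle\xi,u\rangle\ne0$,
$$P_i(u)=(1+\langle\xi_i,u\rangle)^eF(\psi_i(u))+O(r_i^{e+1}).$$
So a subsequence of $P_i/N_i$ converges to a nonzero polynomial which is nonnegative on $K'$ and nonpositive outside $K'$. Thus $K'\in\mathcal K_e$. Then $K'$ is strictly convex by Lemma 5.1, and we again have a contradiction. ∎

## 6. Examples

The following examples show that the exponents above are optimal, and that neither the cusps nor the curvature assumptions can be removed.

**Example 6.1.** Let $m$ be odd, and set $F:=y^m-|x_1|^{m+\alpha}$. This function is $C^{m,\alpha}$ and vanishes to order $m$ at $o$. Its sign-changing set is the convex graph $y=|x_1|^{1+\alpha/m}$, which is not $C^{1,\gamma}$ for any $\gamma>\alpha/m$.

For $\alpha=1$ we obtain cylinders over the curves of [9, Ex. 7.2]. They have degree $d=m+1$, and are $\Gamma$-convex for every curvature cone. So the exponents in Theorems 1.1 and 1.2 are sharp, as is the exponent in Theorem 1.3(i) for every even $d$. For $\alpha=0$ the function $F$ is $C^{m-1,1}$ and the graph has a corner.

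**Example 6.2.** The curve $y^2=x^5$ has positive support near $o$, where it has multiplicity $2$ and a cusp.

The hypersurface $y^3=|x|^2$ in $\mathbf R^n$, $n\ge3$, also has a cusp at $o$. Near $o$, one of its principal curvatures is asymptotic to $-\frac34y^{-1/2}$, and the others are asymptotic to $y^{-3/2}$. There are no test functions at $o$. So this hypersurface is two-convex near $o$, that is, $\Gamma$-convex for the cone $\kappa_1+\kappa_2\ge0$. Thus cusps occur in both Theorem 1.1 and Theorem 1.2.

**Example 6.3.** Without a curvature assumption, the multiplicity does not control the Hölder exponent of a $C^1$ real algebraic surface. Let $j\ge1$ and $l:=2j-1$, and consider
$$y^3=(x^2+t^{2l})(x^2+t^2)^j .$$
This equation has order $3$ at $o$. The surface is the graph of $f=a^{2/3}b^{2j/3}$, where $a^2=x^2+t^{2l}$ and $b^2=x^2+t^2$. Near $o$ we have $b^l\le Ca$ and $a\le b$. So $|\nabla f|\le Cf/a\le Cb^{1/3}$, and $f$ is $C^1$. But $\partial_xf(0,t)=0$, while $\partial_xf(t^l,t)$ is comparable to $t^{1/3}$. So $f$ is not $C^{1,\gamma}$ for any $\gamma>1/(3l)$.
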